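\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dk}{\delta_{kk'}}
\newcommand{\db}{\delta_{bb'}}

\begin{document}

\title[Mutually touching cylinders in high dimensions]{Mutually touching cylinders: quadratically many in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $cd^2$ congruent infinite circular cylinders in $\mathbb{R}^d$ that touch pairwise, where $c>0$ is an absolute constant. Littlewood's count of constants, which gives the correct answer seven in $\mathbb{R}^3$, allows fewer than $4d$. We do not know whether $d^2$ is the true order of the maximum.
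\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{cylinder} of radius $r$ in $\R^d$ is the set of points at distance at most $r$ from a line, its \emph{axis}. Two cylinders \emph{touch} when they have a common point but no common interior point. For radius $\frac12$ this says that the axes are at distance one.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $d\ge2$, the space $\R^d$ contains at least $cd^2$ congruent cylinders that touch pairwise.
\end{theorem}

We do not prove a matching upper bound.

\begin{question}\label{question:order}
Does every family of pairwise touching congruent cylinders in $\R^d$ have $O(d^2)$ members?
\end{question}

Littlewood \cite{Lit68} asked whether seven congruent cylinders in $\R^3$ can touch pairwise, seven being ``the number suggested by counting constants''. The count turned out to be exact. Boz\'oki, Lee, and R\'onyai \cite{BLR15} constructed seven cylinders. After the upper bounds of \cite{Bez05,Koi25,DKL25,Hof26}, Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS26} excluded eight. In $\R^d$, Dillon, Koizumi, and Luo \cite{DKL25} found $2d-2$ cylinders and expected this bound to be weak. Solymosi and Zahl \cite{SZ25} proved the upper bound $4d\cdot7^{2d-3}$. Li \cite[Question~10.1]{Li26} asked for the order of growth, for lines and for flats of any fixed dimension.

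In dimension $d$, Littlewood's count for $n$ cylinders reads $(2d-2)n\ge\binom n2+\binom{d+1}2$; see \cite{SZ25}. It forces $n<4d$. By Theorem~\ref{thm:main} the count is wrong by a factor of order at least $d$. Our configurations satisfy on the order of $d^4$ equations in on the order of $d^3$ unknowns.

We construct the Gram matrix of the axes and prove that it has small rank. The axes are indexed by an $N\times N$ grid. To two cells we attach a number $x$ that vanishes when they share a row, and a number $y$ that vanishes when they share a column. The Gram entries are rational expressions with poles at $x=0$ and $y=0$. An expression of bounded degree with only one of the two poles defines a matrix of rank $O(N)$. An expression with both poles may have rank $N^2$. So we need a solution of the contact equations that is a sum of terms with one pole each.

Section~\ref{sec:approx} gives an explicit approximate solution of this kind. Section~\ref{sec:exact} removes the error. There we write the approximate solution as the constant term of a Laurent polynomial in a variable $\theta$ that solves the contact equation for every $\theta$. Then we substitute $\theta=y^m/x^{m+1}$. The positive powers of $\theta$ lose their poles in $y$, and the negative powers lose their poles in $x$. So the rank stays $O(N)$. Section~\ref{sec:positive} shows that the result is positive semidefinite.

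As in the construction of \cite{DKL25}, the axes project to lines that cross in a common plane, and they are kept apart by nearly orthogonal displacements out of that plane. The passage from distances to a Gram matrix is Schoenberg's \cite{Sch35}. Contact is treated as a polynomial identity in \cite{SZ25} and \cite{Hof26}, for the purpose of upper bounds. The proof below uses no external result and no computer.

\section{Lines and kernels}\label{sec:kernels}

A \emph{kernel} on a finite index set is a family of polynomials
$$D_{ij}(t,t')=M^{00}_{ij}+M^{10}_{ij}\,t+M^{01}_{ij}\,t'+M^{11}_{ij}\,tt'\qquad\text{with}\qquad D_{ji}(t',t)=D_{ij}(t,t').$$
It defines a quadratic form in two real vectors $\lambda,\mu$:
$$D\langle\lambda,\mu\rangle=\sum_{i,j}\big(M^{00}_{ij}\lambda_i\lambda_j+M^{10}_{ij}\mu_i\lambda_j+M^{01}_{ij}\lambda_i\mu_j+M^{11}_{ij}\mu_i\mu_j\big).$$
The \emph{rank} of $D$ is the rank of this form. Fix $\rho>0$.

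\begin{lemma}\label{lem:realize}
Let $D$ be a kernel with $D_{ii}=-1$ for all $i$. Suppose that
\begin{equation}\label{eq:negative}
D\langle\lambda,\mu\rangle\le\frac1{2\rho}\Big(\sum_i\mu_i\Big)^2\qquad\text{whenever}\qquad\sum_i\lambda_i=0 .
\end{equation}
Then there are affinely parametrized lines $X_i(t)$ in a Euclidean space of dimension $\rank D+1$ with
\begin{equation}\label{eq:distance}
\|X_i(t)-X_j(t')\|^2=1+\frac{(t-t')^2}{4\rho}+D_{ij}(t,t').
\end{equation}
\end{lemma}

\begin{proof}
The form $\frac1{4\rho}(\sum\mu_i)^2-\frac12D\langle\lambda,\mu\rangle$ is positive semidefinite on the hyperplane $\sum\lambda_i=0$. So it equals $\|\Phi(\lambda,\mu)\|^2$ there, for a linear map $\Phi$ into a space of dimension $\rank D+1$. Let $e_i(t)$ be the vector with $\lambda_i=1$, $\mu_i=t$, and all other entries zero. Fix an index $o$ and put $X_i(t)=\Phi(e_i(t)-e_o(0))$. The form of $D$ takes the value $-2-2D_{ij}(t,t')$ at $e_i(t)-e_j(t')$. This gives \eqref{eq:distance}. The case $i=j$ shows that $X_i$ is not constant.
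\end{proof}

Every entry of a kernel can be written uniquely as
\begin{equation}\label{eq:ABC}
A+B(t+t')+C\,tt'+\Omega(t-t').
\end{equation}

\begin{definition}\label{def:contact}
The polynomial \eqref{eq:ABC} is a \emph{contact} if there are real numbers $s,h$ with
$$A=Cs^2+\rho h^2(1-\rho C),\qquad B=Cs,\qquad\Omega=h(1-\rho C).$$
\end{definition}

For example, every multiple of $tt'$ is a contact.

\begin{lemma}\label{lem:contact}
If $D_{ij}$ in Lemma~\ref{lem:realize} is a contact, then the lines $X_i$ and $X_j$ are at distance one.
\end{lemma}

\begin{proof}
Put $t=p+q$ and $t'=p-q$. The right side of \eqref{eq:distance} becomes
$$1+A+2Bp+Cp^2+2\Omega q+(\rho^{-1}-C)q^2=1+C(p+s)^2+(\rho^{-1}-C)(q+\rho h)^2 .$$
It has a critical point with value $1$. The left side of \eqref{eq:distance} is convex, so this is its minimum.
\end{proof}

\section{The grid}\label{sec:grid}

Fix $N\ge2$. Let $c_0>0$ be a small absolute constant, to be chosen in Section~\ref{sec:positive}. Put
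\begin{equation}\label{eq:constants}
\kappa=\frac{c_0}{N^2},\qquad\nu=\frac{c_0\kappa}{N^3},\qquad\eta=\Big(\frac{c_0\nu}{N^2}\Big)^2,\qquad z_k=\eta^k,\qquad u_b=1+b\nu ,
\end{equation}
for $1\le k,b\le N$. Then $1<u_b<2$ and $\eta<\frac12$. The index set is $\{1,\dots,N\}^2$. For a pair of indices $i=(k,b)$ and $j=(k',b')$ we write
$$z=z_k,\quad z'=z_{k'},\quad u=u_b,\quad u'=u_{b'},\qquad x=z-z',\quad y=u-u',\quad\omega=uz-u'z' .$$
A pair with $i\ne j$ is a \emph{row pair} if $k=k'$, a \emph{column pair} if $b=b'$, and a \emph{general pair} otherwise. On a general pair $x$, $y$, and $\omega$ are nonzero.

Let $\Delta$ be a large absolute constant. We define $N\times N$ matrices $H_0,\dots,H_7$ indexed by $(b,b')$. Let $E_0\subseteq\R^N$ be the space of constant functions of $b$, and let $H_0$ be the all-ones matrix. For $r\ge1$, let $E_r$ be spanned by the pointwise products of at most $\Delta$ functions, each of which is $b\mapsto u_b^{\pm1}$ or a column of one of $H_0,\dots,H_{r-1}$. Let $\Pi_r$ be the orthogonal projection onto $E_r$, and put
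$$H_r=\Pi_r+ww^{\mathsf T},\qquad w_b=\sqrt{1-\Pi_r(b,b)}\qquad(r\ge1).$$
For every $r$ the matrix $H_r-\Pi_r$ is positive semidefinite and $H_r$ has unit diagonal. So the entries of $H_r$ lie in $[-1,1]$. Since $\rank H_r\le\dim E_r+1$, induction bounds $\dim E_7$ in terms of $\Delta$ alone. The matrices $G_0,\dots,G_7$, indexed by $(k,k')$, are defined in the same way from the numbers $z_k$. In formulas, $H_r$ stands for the entry $H_r(b,b')$ and $G_r$ for $G_r(k,k')$. All products are entrywise.

\begin{definition}\label{def:level}
A matrix $M=(M_{ij})$ has \emph{$H$-level $0$} if it does not depend on $(b,b')$. It has \emph{$H$-level $r\ge1$} if, for each fixed $(k,k')$, it is a polynomial of degree at most $\Delta$ in $u^{\pm1}$, $u'^{\pm1}$, and $H_1,\dots,H_{r-1}$. The \emph{$G$-levels} are defined by exchanging $(b,u,H)$ with $(k,z,G)$.
\end{definition}

A matrix of level $r$ also has every higher level. The formulas of the next two sections treat the $H_r$ and $G_r$ as variables, and their degrees do not depend on $N$ or on $\Delta$. We take $\Delta$ to exceed all these degrees by at least two. For a vector $\xi$ on the grid put
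$$\|\xi\|_{H_r}^2=\sum_k\sum_{b,b'}H_r(b,b')\,\xi_{kb}\,\xi_{kb'},\qquad\|\xi\|_{G_r}^2=\sum_b\sum_{k,k'}G_r(k,k')\,\xi_{kb}\,\xi_{k'b}.$$

\begin{lemma}\label{lem:level}
Let $M$ have $H$-level $r$, and let $r\le r_1,r_2\le7$.
\begin{enumerate}[label=(\alph*)]
\item The rank of $M$ is at most an absolute constant times $N$.
\item $\big|\sum_{i,j}M_{ij}\xi_i\xi'_j\big|\le N^2\max|M_{ij}|\,\|\xi\|_{H_{r_1}}\|\xi'\|_{H_{r_2}}$.
\item $\|\xi\|_{H_r}\le N\|\xi\|_{H_{r_1}}$.
\end{enumerate}
The same statements hold with $G$ in place of $H$.
\end{lemma}

\begin{proof}
For fixed $(k,k')$, the rows and columns of the corresponding $N\times N$ block of $M$ lie in $E_r$. So $\rank M\le N\dim E_r$, which is (a). Write $\xi_k=(\xi_{kb})_b$. Since $E_r\subseteq E_{r_1}\cap E_{r_2}$, the block contributes at most $N\max|M_{ij}|\,\|\Pi_{r_1}\xi_k\|\,\|\Pi_{r_2}\xi'_{k'}\|$ to the sum in (b). Summing over $k,k'$ with the Cauchy--Schwarz inequality gives (b). For $r<r_1$, part (c) is (b) applied to the matrix $\dk H_r$.
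\end{proof}

\section{An approximate solution}\label{sec:approx}

The last parameter is $\eps>0$. It tends to zero while everything in Section~\ref{sec:grid} stays fixed. We take $\rho=\eps^{100}$. Put
$$\tau=1-zt,\qquad\tau'=1-z't',\qquad v=zz'tt',\qquad\ell=u\tau-u'\tau' .$$
The graphs of the functions $u_b(1-z_kt)$ are $N^2$ lines in a plane. The lines of a column meet at $t=0$, and the lines of row $k$ meet at $t=1/z_k$. Replacing $t^2$ and $t'^2$ by $tt'$ in $\ell^2$ gives the kernel
\begin{equation}\label{eq:W}
\begin{aligned}
W&=u^2(1-2zt+z^2tt')+u'^2(1-2z't'+z'^2tt')-2uu'\tau\tau'\\
&=y^2-2y(uzt-u'z't')+\omega^2tt' .
\end{aligned}
\end{equation}
For a kernel $\Gamma$ put
$$D[\Gamma]=\eps^{-12}W+(z^2+z'^2)\,tt'-2\Gamma .$$
The first term comes from the planar lines, magnified by $\eps^{-6}$. The kernel $\Gamma$ plays the role of the Gram matrix of the displacements out of the plane. It will be a sum of five kernels, of which we now define two. Put
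\begin{gather*}
H=\kappa(H_1-1)+\eps^8(H_3-1),\qquad K=\kappa(H_2-1)+\eps^8(H_4-1),\\
L=(G_1-1)+\eps^8(G_2-1),\qquad G=\eta(1+\eps L),\qquad G^-=\eta^{-1}\sum_{r=0}^{11}(-\eps L)^r .
\end{gather*}
Then $H=K=0$ when $b=b'$, and $G=\eta$ when $k=k'$. Also $1-GG^-=\eps^{12}L^{12}$. For $k\ne k'$ put
\begin{align*}
V&=z^2+z'^2+2zz'H, & \varphi&=2(z^2+z'^2)+(1-2\eta)zz'G^-,\\
S&=\frac{\varphi\omega-Vx(u+u')}{x^2uu'}, & T&=G\big(\omega S-(1-2\eta)zz'G^-\big)+\tfrac14y^2S^2 .
\end{align*}
Define
\begin{align*}
\Gamma^0={}&\tfrac12\dk(1+v)+\tfrac12\db v+\dk(K\tau\tau'+Hv)-Hv+\kappa\db(G_4-1)v\\
&-(1-\db)\frac{G\ell}{y}+(1-\dk)\frac{Vy^2\tau\tau'-\varphi y\ell}{2x^2uu'},\\
\Gamma^1={}&-(1-\db)\frac{G^2+(1-2\eta)v}{2y^2}-(1-\dk)\frac{T\tau\tau'}{2x^2uu'} .
\end{align*}
Here and below, a term with the factor $1-\dk$ is zero for $k=k'$, and likewise for $1-\db$. Exchanging $(i,t)$ with $(j,t')$ changes the signs of $x,y,\omega,\ell,S$. So $\Gamma^0$ and $\Gamma^1$ are kernels. Put $D^1=D[\Gamma^0+\eps^{12}\Gamma^1]$.

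\begin{lemma}\label{lem:columns}
We have $D^1_{ii}=-1$. On a column pair, $D^1_{ij}$ is a multiple of $tt'$.
\end{lemma}

\begin{proof}
For $i=j$ we have $W=0$, $\Gamma^0=\frac12+z^2tt'$, and $\Gamma^1=0$. On a column pair $y=0$ and $H=0$, so $W$ and $\Gamma^0$ are multiples of $tt'$. Also $\omega=ux$, which gives $\omega S=\varphi-2(z^2+z'^2)$. Hence $T=0$ and $\Gamma^1=0$.
\end{proof}

The remaining computations are formal. Regard $\eps,z,z',u,u',H,K,L$ as independent variables, and put
$$\cR=\R\big[\eps^{\pm1},z^{\pm1},z'^{\pm1},u^{\pm1},u'^{\pm1},x^{-1},y^{-1},H,K,L\big].$$
An element of $\cR$ has a value at every general pair. Until the end of Section~\ref{sec:exact}, $O(\eps^r)$ denotes an expression in which no power of $\eps$ below the $r$-th occurs. An expression is \emph{even} or \emph{odd} if it keeps or changes its sign when $(z,u)$ and $(z',u')$ are exchanged.

\begin{lemma}\label{lem:approx}
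There are odd elements $\alpha_0=\eps^{-6}y+O(\eps^6)$ and $\gamma_0=-\eps^{-6}\omega+O(\eps^6)$ of $\cR$ such that, on general pairs,
$$D^1_{ij}(t,t)=(\alpha_0+\gamma_0t)^2+O(\eps^{24}).$$
\end{lemma}

\begin{proof}
Set $t'=t$ throughout. Then $\ell=y-\omega t$ and $D^1_{ij}=\eps^{-12}\ell^2+g_0+\eps^{12}g_1$, where
$$g_0=V\Big(t^2-\frac{y^2\tau\tau'}{x^2uu'}\Big)+\frac{2G\ell}y+\frac{\varphi y\ell}{x^2uu'},\qquad g_1=\frac{G^2+(1-2\eta)zz't^2}{y^2}+\frac{T\tau\tau'}{x^2uu'} .$$
We have $u'xt=y\tau-\ell$ and $uxt=y\tau'-\ell$. Multiplying these identities shows that $g_0=\ell\ell_1$ with
$$\ell_1=\frac{2G}y+\frac{V\big(\ell-y(\tau+\tau')\big)+\varphi y}{x^2uu'} .$$
For $f=f_0+f_1t+f_2t^2$ put $[f]=\omega^2f(y/\omega)=\omega^2f_0+y\omega f_1+y^2f_2$. Then
\begin{equation}\label{eq:divide}
f=\ell\cdot\Big(\frac{f_0}y+\frac{yf_1+\omega f_0}{y^2}\,t\Big)+\frac{[f]}{y^2}\,t^2 .
\end{equation}
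At $t=y/\omega$ we have $\ell=0$, $\omega\tau=u'x$, and $\omega\tau'=ux$. Therefore
$$[g_1]=\frac{G^2\omega^2}{y^2}+(1-2\eta)zz'+T,\qquad\big[\tfrac14\ell_1^2\big]=\Big(\frac{G\omega}y+\frac{yS}2\Big)^2 .$$
By the definition of $T$, the difference is $(1-2\eta)zz'(1-GG^-)=O(\eps^{12})$. Apply \eqref{eq:divide} to the even polynomial $f=g_1-\frac14\ell_1^2$. This gives $g_1=\frac14\ell_1^2+\ell\ell_2+O(\eps^{12})$, where $\ell_2=O(1)$ is odd and of degree at most one in $t$. Now take
$$\alpha_0+\gamma_0t=\eps^{-6}\ell+\tfrac12\eps^6\ell_1+\tfrac12\eps^{18}\ell_2 .$$
Its square is $\eps^{-12}\ell^2+\ell\ell_1+\eps^{12}(\frac14\ell_1^2+\ell\ell_2)+O(\eps^{24})$.
\end{proof}

\section{Exact contact}\label{sec:exact}

The corrections in this section involve the matrices $H_1,\dots,H_4,G_1,G_2$. To keep $\Gamma$ positive semidefinite we need small positive terms of higher level. Put $P=1+\kappa(G_3-1)$ and $Q=1+\kappa(H_6-1)$, and define
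$$\Gamma^2=\kappa\dk(H_5-1)\tau\tau'-(1-\dk)(1-\db)(PQ-1).$$
This kernel vanishes on the diagonal and on column pairs. We adjoin $H_5,P,Q$ to $\cR$ as further even variables. We correct the row pairs first.

\begin{lemma}\label{lem:rows}
There is a kernel
$$\Gamma^3=-\tfrac12(1-\db)\big(A_3+B_3(t+t')+\Omega_3(t-t')\big)$$
such that $D[\Gamma^0+\eps^{12}\Gamma^1+\eps^{16}\Gamma^2+\Gamma^3]$ is a contact on every row pair. The coefficients lie in $\cR[H_5]$ and contain neither $x^{-1}$ nor $L$. Moreover $A_3,B_3=O(\eps^{24})$ are even, and $\Omega_3=O(\eps^{164})$ is odd.
\end{lemma}

\begin{proof}
Let $A,B,C,\Omega$ be the coefficients \eqref{eq:ABC} of $D^1-2\eps^{16}\Gamma^2$ on a row pair. They are $O(\eps^{-12})$, and they are polynomials in $\eps^{\pm1},z^{\pm1},u^{\pm1},u'^{\pm1},y^{-1},K,H_5$. Exchanging $u$ and $u'$ fixes $A,B,C$ and changes the sign of $\Omega$. For $t'=t$ we have $\ell=y\tau$ and $zt=1-\tau$, so
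\begin{align*}
A+2Bt+Ct^2={}&\big(\eps^{-12}y^2+1-2K-2\kappa\eps^{16}(H_5-1)\big)\tau^2-2(1-\eta)\tau\\
&+\eps^{12}y^{-2}\big(\eta^2+(1-2\eta)(1-\tau)^2\big).
\end{align*}
The coefficients of $\tau^2$, $\tau$, and $1$ on the right are
$$\eps^{-12}y^2+O(1),\qquad-2(1-\eta)+O(\eps^{12}),\qquad\eps^{12}y^{-2}(1-\eta)^2 .$$
Hence $C=\eps^{-12}z^2y^2+O(1)$ and $AC-B^2=O(\eps^{12})$. Put
$$C^-=\frac{\eps^{12}}{z^2y^2}\sum_{r=0}^2\Big(1-\frac{\eps^{12}C}{z^2y^2}\Big)^r,\qquad s=BC^-,\qquad h=\Omega(1+\rho C).$$
Then $C^-=O(\eps^{12})$ and $CC^-=1+O(\eps^{36})$. It follows that
\begin{gather*}
Cs^2+\rho h^2(1-\rho C)-A=O(\eps^{24}),\qquad Cs-B=O(\eps^{24}),\\
h(1-\rho C)-\Omega=-\rho^2C^2\Omega=O(\eps^{164}).
\end{gather*}
Each of the three left sides is an expression $f(z)$ that does not contain $z'$. Let $A_3,B_3,\Omega_3$ be the corresponding averages $\frac12(f(z)+f(z'))$. On a row pair $z=z'$, so the corrected coefficients are those of Definition~\ref{def:contact}.
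\end{proof}

From now on, $A,B,C,\Omega\in\cR[H_5]$ are the coefficients \eqref{eq:ABC} of $D^1-2\Gamma^3$ on general pairs. Let $\Omega_0=\Omega-\Omega_3$. The elements $C$ and $\Omega_0$ come from $D^1$, so they lie in $\cR$ and are $O(\eps^{-12})$. By Lemmas~\ref{lem:approx} and~\ref{lem:rows},
\begin{equation}\label{eq:errors}
A-\alpha_0^2,\quad B-\alpha_0\gamma_0,\quad C-\gamma_0^2\quad\text{are all }O(\eps^{24}).
\end{equation}
On general pairs, including $\eps^{16}\Gamma^2$ adds $2\eps^{16}(PQ-1)$ to $A$ and changes nothing else.

\begin{lemma}\label{lem:laurent}
There are Laurent polynomials $\alpha,\gamma,h$ in a variable $\theta$, with coefficients in $\cR[H_5,P,Q]$ and with $\gamma=-\eps^{-6}\omega+O(\eps^6)$, such that
\begin{equation}\label{eq:hats}
\widehat A=\alpha^2+\rho h^2(1-\rho\gamma^2),\qquad\widehat B=\alpha\gamma,\qquad\widehat C=\gamma^2,\qquad\widehat\Omega=h(1-\rho\gamma^2)
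\end{equation}
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Their constant terms are $A+2\eps^{16}(PQ-1)$, $B$, $C$, and $\Omega$.
\item Every other coefficient is $\eps^2$ times a polynomial in $y,\omega,P,Q$, plus $O(\eps^{10})$.
\item The variable $P$ does not occur with negative powers of $\theta$, and $Q$ does not occur with positive powers.
\item The variable $H_5$ occurs with positive powers of $\theta$ only in $\widehat A$, and only in terms that are $O(\eps^{24})$.
\item If $\theta$ is declared odd, then $\widehat A,\widehat B,\widehat C$ are even and $\widehat\Omega$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_0=\Omega_0(1+\rho C)$ and
\begin{align*}
\gamma&=\gamma_0+\eps^8\theta+F_C\,\theta^{-1},\\
h&=h_0+F_\Omega\,\theta^{-2},\\
\alpha&=\alpha_0+F_B\,\theta^{-1}+F_A\,\theta^{-3}+\eps^8\big(\theta^3-\theta^{-3}+P\theta^5+Q\theta^{-5}\big),
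\end{align*}
where
$$F_C=\frac{C-\gamma_0^2}{2\eps^8},\qquad F_\Omega=\frac{h_0(1-\rho C)-\Omega}{\rho\eps^{16}},\qquad F_B=\frac{B-\alpha_0\gamma_0}{\eps^8},\qquad F_A=\frac{A-\alpha_0^2-Z}{2\eps^8},$$
and $Z$ is the constant term of $\rho h^2(1-\rho\gamma^2)$. The numerator of $F_\Omega$ is $-\rho^2C^2\Omega_0-\Omega_3$, so $F_\Omega=O(\eps^{48})$. Next, $\rho h^2(1-\rho\gamma^2)=O(\eps^{76})$. By \eqref{eq:errors}, $F_A,F_B,F_C=O(\eps^{16})$.

(a) The constant term of $\widehat C$ is $\gamma_0^2+2\eps^8F_C=C$. The coefficient of $\theta^2$ in $\widehat C$ is $\eps^{16}$. So the constant term of $\widehat\Omega$ is $h_0(1-\rho C)-\rho\eps^{16}F_\Omega=\Omega$. That of $\widehat B$ is $\alpha_0\gamma_0+\eps^8F_B=B$. That of $\widehat A$ is
$$\alpha_0^2+2\eps^8(F_A-\eps^8)+2\eps^{16}PQ+Z=A+2\eps^{16}(PQ-1).$$

(b) In $\alpha^2$, $\alpha\gamma$, and $\gamma^2$, a nonconstant term is $O(\eps^{10})$ unless it is the product of $\eps^{-6}y$ or $-\eps^{-6}\omega$ with one of the displayed multiples of $\eps^8$. The nonconstant terms of $\widehat\Omega$ and of $\widehat A-\alpha^2$ are $O(\eps^{48})$.

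(c) The variables $P$ and $Q$ occur only in the terms $P\theta^5$ and $Q\theta^{-5}$ of $\alpha$. All powers of $\theta$ in $\alpha$ and $\gamma$ lie between $-5$ and $5$.

(d) The variable $H_5$ occurs only in $F_A,F_B,F_\Omega$. The highest power of $\theta$ in $\gamma$ is the first. So these three elements do not contribute to positive powers in $\widehat B$ or $\widehat\Omega$. To give a positive power in $\alpha^2$, the terms with $F_A$ and $F_B$ must be multiplied by $\eps^8\theta^3$ or $\eps^8P\theta^5$.

(e) The elements $\alpha_0,\gamma_0,h_0,F_\Omega$ are odd, and $F_A,F_B,F_C$ are even. So $\alpha$, $\gamma$, and $h$ are odd.
\end{proof}

Let $m$ be an absolute constant larger than every exponent of $x^{-1}$ and $y^{-1}$ in \eqref{eq:hats}. Substitute the odd element
$$\theta=\frac{y^m}{x^{m+1}}$$
into $\widehat A+\widehat B(t+t')+\widehat C\,tt'+\widehat\Omega(t-t')$. Let $D^+$ be the contribution of the positive powers of $\theta$, and $D^-$ that of the negative powers. Then $D^+$ is $y$ times an expression without $y^{-1}$. So it has a value whenever $k\ne k'$, and it vanishes on column pairs. In the same way $D^-$ is $x$ times an expression without $x^{-1}$. It has a value whenever $b\ne b'$, and it vanishes on row pairs. Define
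$$\Gamma^4=-\tfrac12(1-\dk)D^+-\tfrac12(1-\db)D^-,\qquad\Gamma=\Gamma^0+\eps^{12}\Gamma^1+\eps^{16}\Gamma^2+\Gamma^3+\Gamma^4 .$$
These are kernels by Lemma~\ref{lem:laurent}(e).

\begin{lemma}\label{lem:exact}
For small $\eps$, the kernel $D=D[\Gamma]$ has $D_{ii}=-1$, and $D_{ij}$ is a contact for all $i\ne j$. Its rank is at most an absolute constant times $N$.
\end{lemma}

\begin{proof}
The kernels $\Gamma^2,\Gamma^3,\Gamma^4$ vanish on the diagonal and on column pairs, so Lemma~\ref{lem:columns} covers these cases. The kernel $\Gamma^4$ vanishes on row pairs, so Lemma~\ref{lem:rows} covers them. On a general pair the coefficients of $D_{ij}$ are the values of \eqref{eq:hats}, by Lemma~\ref{lem:laurent}(a). Since $\omega\ne0$, we have $\gamma\ne0$ for small $\eps$. So Definition~\ref{def:contact} holds with $s=\alpha/\gamma$.

The kernel $D$ is a sum of boundedly many terms of two kinds. A term of the first kind contains neither $\db$ nor $y^{-1}$, and its coefficients have $H$-level $7$. A term of the second kind contains neither $\dk$ nor $x^{-1}$, and its coefficients have $G$-level $7$. Lemma~\ref{lem:level}(a) gives the bound on the rank.
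\end{proof}

\section{Positivity}\label{sec:positive}

For vectors $\lambda,\mu$ on the grid put $\sigma_{kb}=z_k\mu_{kb}$ and $\pi=\lambda-\sigma$. In the quadratic form of a kernel, the factors $1$, $zt$, and $\tau$ correspond to $\lambda$, $\sigma$, and $\pi$. In this section the \emph{coefficients} of a kernel are taken in the basis $1,zt,z't',v$. Put
\begin{align*}
\cP={}&\tfrac12\big(\|\lambda\|_{H_0}^2+\|\sigma\|_{H_0}^2+\|\sigma\|_{G_0}^2\big)+\kappa\big(\|\sigma\|_{H_1}^2+\|\pi\|_{H_2}^2+\|\sigma\|_{G_4}^2\big)\\
&+\eta\big(\|\lambda\|_{G_0}^2+\eps\|\lambda\|_{G_1}^2+\eps^9\|\lambda\|_{G_2}^2\big)+\eps^8\big(\|\sigma\|_{H_3}^2+\|\pi\|_{H_4}^2\big)\\
&+\kappa\eps^{16}\big(\|\pi\|_{H_5}^2+\|\lambda\|_{H_6}^2+\|\lambda\|_{G_3}^2\big).
\end{align*}
The symbol $O(\cdot)$ now has its usual meaning as $\eps\to0$, with constants that may depend on $N$ and $c_0$. A kernel is \emph{negligible} if its quadratic form is $o(1)\cP$, uniformly in $\lambda,\mu$.

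\begin{lemma}\label{lem:negligible}
A kernel is negligible if its coefficients have one of the levels in the table and are bounded as indicated.
$$\begin{array}{c|ccc|cccc}
&\multicolumn{3}{c|}{H\text{-level}}&\multicolumn{4}{c}{G\text{-level}}\\
&1&3&5&0&1&2&3\\ \hline
\text{bound}&O(\eps)&O(\eps^9)&O(\eps^{17})&O(\eps)&O(\eps^2)&O(\eps^{10})&O(\eps^{17})
\end{array}$$
So is a kernel that does not depend on $t,t'$, has $H$-level $6$, and is $O(\eps^{17})$. In particular $\eps^{12}\Gamma^1$, $\Gamma^3$, and $\Gamma^4$ are negligible.
\end{lemma}

\begin{proof}
Let $\xi$ be $\lambda$ or $\sigma$. By Lemma~\ref{lem:level}(c) and $\lambda=\pi+\sigma$, each of
$$\|\xi\|_{H_1}^2,\quad\eps^8\|\xi\|_{H_3}^2,\quad\eps^{16}\|\xi\|_{H_5}^2,\quad\|\xi\|_{G_0}^2,\quad\eps\|\xi\|_{G_1}^2,\quad\eps^9\|\xi\|_{G_2}^2,\quad\eps^{16}\|\xi\|_{G_3}^2,\quad\eps^{16}\|\lambda\|_{H_6}^2$$
is $O(\cP)$. The criteria follow from Lemma~\ref{lem:level}(b).

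Suppose that, for fixed $(k,k')$, each coefficient of a kernel is $\eps^{10}$ times a polynomial in $u^{\pm1},u'^{\pm1},H,K$ with bounded coefficients. Substitute the definitions of $H$ and $K$. The terms without $H_3,H_4$ have $H$-level $3$ and are $O(\eps^{10})$. The others have $H$-level $5$ and are $O(\eps^{18})$. So the kernel is negligible. The same holds if, for fixed $(b,b')$, each coefficient is $\eps^{10}$ times such a polynomial in $z^{\pm1},z'^{\pm1},L$. Indeed, the terms without $G_2$ have $G$-level $2$, and the others have $G$-level $3$ and are $O(\eps^{18})$.

These two observations cover $\eps^{12}\Gamma^1$ and $\Gamma^3$. By Lemma~\ref{lem:laurent}(b),(c), they also cover $\Gamma^4$, with two exceptions. The first consists of the terms of order $\eps^2$. These have $H$-level $1$ in $D^+$ and $G$-level $1$ in $D^-$. The second consists of the terms of $D^+$ that contain $H_5$. By Lemma~\ref{lem:laurent}(d) they do not depend on $t,t'$, have $H$-level $6$, and are $O(\eps^{24})$.
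\end{proof}

\begin{lemma}\label{lem:positive}
If the absolute constant $c_0$ is small enough, then for all small $\eps$ we have $\Gamma\langle\lambda,\mu\rangle\ge\frac12\cP$ for all $\lambda,\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:negligible} it remains to treat $\Gamma^0+\eps^{16}\Gamma^2$. Since $G_3$ and $H_6$ have unit diagonal,
\begin{align*}
-(1-\db)\frac{G\ell}y&=\db G-G+(1-\db)\,G\,\frac{uzt-u'z't'}y,\\
-(1-\dk)(1-\db)(PQ-1)&=\kappa(\db-1)(G_3-1)+\kappa(\dk-1)(H_6-1)\\
&\qquad-\kappa^2(G_3-1)(H_6-1).
\end{align*}
Insert these identities and the definitions of $H$, $K$, and $G$. The form of $\Gamma^0+\eps^{16}\Gamma^2$ is then $\cP$ plus the forms of the five kernels listed below. We write $\lesssim$ for an inequality with an absolute constant, valid for small $\eps$.

(i) The kernel $-(\kappa+\eps^8)\dk(\tau\tau'+v)-G-\kappa\db v-Hv$. The first two terms have $H$-level $0$. The last two are multiples of $v$ with $G$-level $0$. All coefficients are $\lesssim\kappa$ in absolute value. By Lemma~\ref{lem:level}(b) the form is $\lesssim N^2\kappa\cP=c_0\cP$ in absolute value.

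(ii) The kernel $(1-\db)G(uzt-u'z't')/y$. We have $G=a_0G_0+a_1G_1+a_2G_2$ with $0<a_0\le\eta$, $a_1=\eta\eps$, and $a_2=\eta\eps^9$. Also $|y|\ge\nu$ for $b\ne b'$. By the Cauchy--Schwarz inequality for $G_r$, the $r$-th summand contributes at most
$$\frac{4N}\nu\,a_r\|\sigma\|_{G_r}\|\lambda\|_{G_r}.$$
For $r=0$ this is $\lesssim N\nu^{-1}\sqrt\eta\,\cP\le c_0\cP$. For $r=1,2$ it is $O(\sqrt\eps\,)\cP$, because $\|\sigma\|_{G_r}\le N\|\sigma\|_{G_4}$.

(iii) The kernel $(1-\dk)(Vy^2\tau\tau'-\varphi y\ell)/(2x^2uu')$. This is where we use $z_k=\eta^k$. For $k\ne k'$ it gives $z^2+z'^2\lesssim x^2$ and $zz'\lesssim\eta x^2$. Since $|G^-|\le2/\eta$, we get $|\varphi|\lesssim x^2$. Also $|y|\le N\nu\le1$. Split off the part $2\eps^8zz'(H_3-1)$ of $V$. It gives a multiple of $\tau\tau'$ with $H$-level $4$, whose form is
$$\lesssim N^3\nu\,\eps^8\|\pi\|_{H_4}^2\le c_0\cP$$
in absolute value. In the rest write $\ell=u\tau(\tau'+z't')-u'(\tau+zt)\tau'$. Then the factor of $\tau\tau'$ has $H$-level $2$, and the factors of $\tau\cdot z't'$ and $zt\cdot\tau'$ have $H$-level $1$. All three are $\lesssim N\nu$ in absolute value. So the absolute value of the form is
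$$\lesssim N^3\nu\big(\|\pi\|_{H_2}^2+\|\pi\|_{H_2}\|\sigma\|_{H_1}\big)\lesssim\frac{N^3\nu}\kappa\,\cP=c_0\cP .$$

(iv) The kernel $-\kappa^2\eps^{16}G_3H_6$. The eigenvalues of $G_3$ lie in $[0,N]$. So the form has absolute value at most $N\kappa^2\eps^{16}\|\lambda\|_{H_6}^2\le c_0\cP$.

(v) The kernel
$$-\eta(\eps+\eps^9)\db-\kappa\eps^{16}\big(\dk\tau\tau'+\dk+\db+G_3+H_6-2\big)+\kappa^2\eps^{16}(G_3+H_6-1).$$
Each term is $O(\eps)$ and has $H$-level $0$ or $G$-level $0$. So this kernel is negligible.

Altogether $|\Gamma\langle\lambda,\mu\rangle-\cP|\lesssim(c_0+o(1))\cP$. Choose $c_0$ first and then $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify \eqref{eq:negative} for $D=D[\Gamma]$. Let $\sum\lambda_i=0$, and put
$$\Sigma=\sum_{k,b}\mu_{kb},\qquad\Lambda=\sum_{k,b}(1+\eps^{-12}u_b^2)\,z_k\sigma_{kb}.$$
By the first line of \eqref{eq:W} and Lemma~\ref{lem:positive},
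$$D\langle\lambda,\mu\rangle=2\Sigma\Lambda-2\eps^{-12}\Big(\sum_{k,b}u_b\pi_{kb}\Big)^2-2\Gamma\langle\lambda,\mu\rangle\le\frac{\Sigma^2}{2\rho}+2\rho\Lambda^2-\cP .$$
As a form in $\sigma$, $\Lambda^2$ has a matrix of $G$-level $1$ with entries $O(\eps^{-24})$. So $\Lambda^2=O(\eps^{-24})\|\sigma\|_{G_4}^2$ by Lemma~\ref{lem:level}(b). Since $\rho=\eps^{100}$, we have $2\rho\Lambda^2\le\cP$ for small $\eps$. This proves \eqref{eq:negative}.

By Lemmas~\ref{lem:realize}, \ref{lem:contact}, and~\ref{lem:exact}, there is an absolute integer $c_1$ such that $\R^{c_1N}$ contains $N^2$ lines at pairwise distance one, for every $N\ge2$. The cylinders of radius $\frac12$ around them touch pairwise. For $d\ge2c_1$ take $N=\lfloor d/c_1\rfloor\ge d/(2c_1)$. The theorem follows with $c=1/(2c_1)^2$, since for smaller $d$ one cylinder suffices.
\end{proof}

\end{document}
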